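\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{definition}{Definition}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{observation}[definition]{Observation}

\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\lazy}{\stackrel{c}{\rightharpoonup}}

\title{Pebbles for lazy improvement in finite and infinite games\\ in extensive form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Le Roux and Pauly that, in a finite game in extensive form, a player with an acyclic preference performs at most quadratically many lazy improvement steps, whatever the preferences of the others. We obtain their exact bound without a potential and without induction on the tree. Each leaf is assigned to the last player who turns away from it, and a lazy step merely exchanges one leaf of the mover for another.

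In infinite games the same fact, together with the Baire category theorem, shows that a player with a $\Delta^0_2$ winning set improves only countably often. This strengthens their transfinite convergence theorem, and we show that it fails for $\Pi^0_2$ and for $\Sigma^0_2$ winning sets.
\end{abstract}

\section{Introduction}

When the players of a game take turns in switching to better strategies, they can only come to rest at a Nash equilibrium. In a finite potential game \cite{MS} they always come to rest, but in a finite game in extensive form they may cycle. \name{Kukushkin} \cite{Kuk} showed that, for real-valued payoffs, the cycles disappear if a player may only modify choices that lie on the play she brings about. Such steps are called \emph{lazy}.

\name{Le Roux} and \name{Pauly} \cite{LP} proved a quantitative version that holds for each player separately. If the preference of Player $a$ has height $h$, and if each profile leaves $\Delta(g,a)$ of her edges unchosen, then she performs at most $(h-1)\cdot\Delta(g,a)$ lazy improvement steps, even against players with cyclic preferences. Their proof, which they describe as closer to Kukushkin's than their proof by contradiction, defines the multiset of outcomes that a player avoids by recursion on the tree. It establishes the properties of this multiset by four structural inductions, and then weights the outcomes by rank to obtain a decreasing measure.

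Later arguments give weaker conclusions. \name{Apt} and \name{Simon} \cite[Theorem 20]{AS} use a weak potential to show that some improvement path reaches an equilibrium. \name{Milchtaich} \cite[Lemma 2]{Mil} proves acyclicity for a slightly stronger restriction than laziness, by passing to a subgame where only one player changes her strategy. His argument is short, but it gives no bound and does not cover opponents with cyclic preferences. Variants for graphs with cycles and for coalitions are studied in \cite{AGH} and \cite{BGHL}.

In this article we derive the full theorem of \cite{LP} from a fact about a single path. Say that a leaf is \emph{held} by the last player who turns away from it. Then a lazy step from a leaf $p$ to a leaf $q$ makes the mover give up $q$ and acquire $p$, and affects no other leaf. If we put pebbles on the leaves that Player $a$ holds, each of her improvements pushes one pebble down her preference, and no one else touches them.

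The conserved quantity comes from \cite{LP}: the outcomes at the leaves that a player holds are her avoided outcomes. Our Lemma~\ref{lem:exchange} is thus a leaf-by-leaf form of the two conservation lemmas in \cite[Section 4.2]{LP}. What we add is the description by the last turn, which has the following benefits:
\begin{itemize}
\item The recursive definitions, the structural inductions, the ranks and the measure all disappear. The whole proof of the bound consists of the two paragraphs proving Lemma~\ref{lem:exchange} and Theorem~\ref{thm:main}.
\item The lemma of \cite[Section 3]{LP} that only the player who left a play can restore it, proved there by a separate induction, is an immediate consequence.
\item Holding makes sense for any vertex of any tree and depends on finitely many choices. This lets us replace the transfinite induction of \cite[Section 6.4]{LP} by one use of the Baire category theorem, and remove the bound on the number of players.
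\end{itemize}

Section~\ref{sec:background} fixes the notation, and Section~\ref{sec:holders} defines holders and proves the exchange lemma. Section~\ref{sec:finite} completes the proof of the main theorem. Section~\ref{sec:infinite} treats infinite games, and Section~\ref{sec:counter} shows that its $\Delta^0_2$ assumption is sharp. We do not revisit the results of \cite{LP} on beliefs or on continuous payoffs.

\section{Background and Notation}\label{sec:background}

The notions in this section are those of \cite{LP}.

\begin{definition}[Games and profiles]
A game in extensive form $g$ consists of a rooted tree, an owner $d(x)$ from a set of players for each non-leaf vertex $x$, an outcome $v(p)$ for each \emph{play} (maximal path from the root) $p$, and a binary relation $\prec_a$ on the outcomes for each Player $a$, her \emph{preference}.

A \emph{profile} $s$ chooses a child $s(x)$ of each non-leaf vertex $x$. Following these choices from the root yields the \emph{induced play}, whose outcome we write $v(s)$. We say that $s$ \emph{reaches} the vertices of this play. It is a \emph{Nash equilibrium} if there are no Player $a$ and profile $t$ such that $v(s)\prec_a v(t)$ and $t$ differs from $s$ only at vertices owned by $a$.
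\end{definition}

In a finite game we identify plays with leaves, and we let $\Delta(g,a)$ be the number of edges going out of vertices of $a$, minus the number of these vertices. So every profile leaves exactly $\Delta(g,a)$ edges of $a$ unchosen. A preference has \emph{height at most $h$} if there is no chain $o_1\prec_a\dots\prec_a o_{h+1}$ of outcomes of the game. Transitivity is not assumed. In a game with $l$ leaves, an acyclic preference has height at most $l$.

\begin{definition}[Lazy conversion and improvement]
We write $s\lazy_a s'$, and speak of a \emph{lazy conversion} by Player $a$, if each vertex $x$ with $s(x)\neq s'(x)$ is owned by $a$ and reached by $s'$. It is a \emph{lazy improvement} if moreover $v(s)\prec_a v(s')$.
\end{definition}

Observation~\ref{obs:ne} below says that laziness costs the mover nothing. So lazy improvement is a \emph{semi-potential} in Kukushkin's sense as soon as it is acyclic.

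\begin{observation}\label{obs:ne}
Any play that a player can bring about by changing her strategy, she can bring about by a lazy conversion. Hence the profiles admitting no lazy improvement are exactly the Nash equilibria.
\end{observation}

\begin{proof}
Let her make only those of the changes that lie on the desired play.
\end{proof}

\section{Defining \emph{holders}}\label{sec:holders}

The tree may be finite or infinite in this section.

\begin{definition}[Holder]
A profile $s$ \emph{turns away from} a vertex $u$ at $x$ if $x$ is a proper ancestor of $u$ and $s(x)$ is not on the path from the root to $u$. Thus $s$ reaches $u$ iff it never turns away from $u$. If $s$ does not reach $u$, the owner of the last vertex at which $s$ turns away from $u$ is said to \emph{hold} $u$ in $s$.
\end{definition}

In the picture below, double lines are chosen edges and each unreached leaf has its holder as a subscript. Player $a$ lazily converts the left profile into the right one, thereby exchanging $q$ for $p$. The last turn away from $t$ moves to another vertex, but the holder of $t$ stays the same.

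\begin{center}
\begin{tikzpicture}[level distance=8mm,
 level 1/.style={sibling distance=22mm},
 level 2/.style={sibling distance=11mm},
 level 3/.style={sibling distance=9mm}]
\node{$a$}
 child{node{$b$}
   child{node{$p$} edge from parent[double]}
   child{node{$r_b$}}
   edge from parent[double]}
 child{node{$a$}
   child{node{$t_a$} edge from parent[double]}
   child{node{$b$}
     child{node{$q_a$} edge from parent[double]}
     child{node{$w_b$}}}};
\begin{scope}[xshift=65mm]
\node{$a$}
 child{node{$b$}
   child{node{$p_a$} edge from parent[double]}
   child{node{$r_b$}}}
 child{node{$a$}
   child{node{$t_a$}}
   child{node{$b$}
     child{node{$q$} edge from parent[double]}
     child{node{$w_b$}}
     edge from parent[double]}
   edge from parent[double]};
\end{scope}
\end{tikzpicture}
\end{center}

Lemma~\ref{lem:exchange} below shows that this is the general pattern.

\begin{lemma}[Exchange]\label{lem:exchange}
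Let $s\lazy_b s'$ and let $u$ be a vertex. If neither profile reaches $u$, then $u$ has the same holder in both. If exactly one of them reaches $u$, then $b$ holds $u$ in the other.
\end{lemma}

\begin{proof}
Let $x$ be the last vertex at which at least one of $s,s'$ turns away from $u$. If both do so at $x$, then $d(x)$ holds $u$ in both. Otherwise $s(x)\neq s'(x)$, so $s'$ reaches $x$ by laziness, and does not turn away from $u$ before $x$. Then the two profiles never turn away from $u$ at the same vertex. So they differ at every vertex where one of them does, and $b$ owns all these vertices. Hence $b$ holds $u$ in each of $s,s'$ that does not reach $u$.
\end{proof}

\section{Termination in finite games}\label{sec:finite}

We can now prove the main theorem of \cite{LP}. Nothing is asked of the other players except laziness.

\begin{theorem}[Le Roux and Pauly]\label{thm:main}
Let $g$ be a finite game in which the preference of Player $a$ has height at most $h$. In any finite or infinite sequence of lazy conversions in which the steps of $a$ are improvements, she performs at most $(h-1)\cdot\Delta(g,a)$ steps.
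\end{theorem}

\begin{proof}
Each leaf that $a$ holds is found by taking one of her unchosen edges and following the profile from there. So she holds at most $\Delta(g,a)$ leaves in the first profile. Put a pebble on each. By Lemma~\ref{lem:exchange}, steps of other players do not alter the set of leaves she holds, and a step of hers from a leaf $p$ to a leaf $q$ replaces $q$ with $p$ in this set. At each such step move the pebble on $q$ to $p$, so that the pebbles always mark the leaves she holds. Since $v(p)\prec_a v(q)$, each pebble descends along a $\prec_a$-chain, and thus moves at most $h-1$ times.
\end{proof}

\begin{corollary}\label{cor:total}
If a finite game has $l$ leaves and all preferences have height at most $h$, then every sequence of lazy improvement has at most $(h-1)\cdot(l-1)$ steps, and every maximal one ends at a Nash equilibrium. In particular, if all preferences are acyclic, lazy improvement is a semi-potential and terminates within $(l-1)^2$ steps.
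\end{corollary}

\begin{proof}
The players have $l-1$ pebbles in total, one for each leaf that the first profile does not reach. The rest is Observation~\ref{obs:ne}.
\end{proof}

Acyclicity is needed, since a player with a preference cycle can improve forever at a single vertex whose children carry the outcomes of the cycle.

The pebbles also give the variant in \cite[Section 4.3]{LP}, where $a$ has at most $h$ different real payoffs and may additionally make lazy conversions that preserve her payoff. No pebble ever moves to a higher payoff, and each improvement moves one to a strictly lower payoff. So the bound on her improvements is unchanged.

The first part of Observation~\ref{obs:tight} below, and its example, are from \cite[Section 4.2]{LP}. The second part shows that every pebble can be made to travel all the way down.

\begin{observation}\label{obs:tight}
Already for two players with opposite payoffs:
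\begin{enumerate}
\item The number of steps can be quadratic in the size of the game.
\item The bound of Theorem~\ref{thm:main} is attained for all positive values of $h$ and $\Delta(g,a)$.
\end{enumerate}
\end{observation}

\begin{proof}
Player $a$ owns the root, Player $b$ owns its children, and numbers are payoffs of $a$.
\begin{enumerate}
\item Take children $1,\dots,n$, where child $i$ has leaves $0$ and $i$ and initially chooses $i$. Start at child $1$. For $k=n,\dots,2$ in turn, $a$ climbs through the children $2,\dots,k$, then $b$ switches to $0$, and $a$ returns to child $1$. This makes at least $n(n-1)/2$ steps with $2n$ leaves.
\item Take $n+1$ children, each with leaves $1,\dots,h$ and initially choosing $h$. For $k=h,\dots,2$ in turn, repeat the following $n$ times: $b$ switches to $k-1$ at the current child, and $a$ moves to a child that still chooses $k$. After round $k$ the current child chooses $k$ and the other $n$ choose $k-1$, so the next round can start. Player $a$ makes $(h-1)\cdot n$ steps, and $\Delta(g,a)=n$.\qedhere
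\end{enumerate}
\end{proof}

\section{Lazy improvement in infinite games}\label{sec:infinite}

As in \cite{LP}, sequences may now be continued transfinitely by passing to accumulation points.

\begin{definition}[Ordinal sequence]
An \emph{ordinal sequence} of lazy conversions (or improvements) is a family of profiles $(s_\beta)_{\beta<\alpha}$ such that each step from $s_\beta$ to $s_{\beta+1}$ is a lazy conversion (or improvement) by some player, and such that for each limit $\lambda<\alpha$ and each finite set of non-leaf vertices, there are cofinally many $\gamma<\lambda$ for which $s_\gamma$ agrees with $s_\lambda$ on that set.
\end{definition}

A step from $s$ to $s'$ \emph{enters} a vertex $u$ if $s'$ reaches $u$ and $s$ does not. It \emph{leaves} $u$ if $s$ reaches $u$ and $s'$ does not. Lemma~\ref{lem:alternate} below is the form in which we use the exchange lemma here.

\begin{lemma}\label{lem:alternate}
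In an ordinal sequence of lazy conversions, between any two steps of Player $a$ that leave $u$ there is a step of hers that enters $u$, and vice versa.
\end{lemma}

\begin{proof}
Along an interval in which no step of $a$ enters or leaves $u$, she holds $u$ either always or never. At successor stages this follows from Lemma~\ref{lem:exchange}. At limit stages it holds because the choices at the finitely many ancestors of $u$ are those of an earlier stage of the interval. Now she holds $u$ just after leaving it, but not just before. Likewise she holds $u$ just before entering it, but not just after. So such an interval cannot link two of her exits, or two of her entries.
\end{proof}

With this lemma, the minimality argument of \cite[Section 4.1]{LP} applies directly to infinite trees.

\begin{proposition}[Le Roux and Pauly]
In any game where all preferences are acyclic, lazy improvement is a semi-potential.
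\end{proposition}

\begin{proof}
By Observation~\ref{obs:ne} we only need to exclude a cycle. Let $a$ move in such a cycle. Among the plays at which her steps start, let $p$ have a $\prec_a$-minimal outcome, and let $u$ be a vertex of $p$ that lies on no other play of the cycle. If we run through the cycle twice, she leaves $u$ twice, so she also enters $u$. That step of hers improves to $p$, contradicting minimality.
\end{proof}

The plays form a complete metric space, where two distinct plays sharing exactly $n$ vertices are at distance $2^{-n}$. The sets of plays through a given vertex form a basis of its topology. A set of plays is $\Sigma^0_2$ if it is a countable union of closed sets, $\Pi^0_2$ if its complement is $\Sigma^0_2$, and $\Delta^0_2$ if it is both. Player $a$ has \emph{winning set} $W$ if $v(p)\prec_a v(q)$ holds exactly when $p\notin W$ and $q\in W$.

We use the Baire category theorem: if a non-empty complete metric space is a countable union of closed sets, then one of them has non-empty interior. Using it to make a $\Delta^0_2$ set constant on a piece of a closed set is classical, see \cite{Kec}.

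\begin{theorem}\label{thm:delta}
Let Player $a$ have a $\Delta^0_2$ winning set $W$ in a game on a countable tree. In any ordinal sequence of lazy conversions in which the steps of $a$ are improvements, she performs only countably many steps.
\end{theorem}

\begin{proof}
Suppose not, and consider her first $\omega_1$ steps. Each goes from a play outside $W$ to a play in $W$, and we call these two plays its \emph{ends}. Call a vertex \emph{recurrent} if it lies on an end of uncountably many of these steps, and let $K$ be the closed set of plays all of whose vertices are recurrent. As the tree is countable, only countably many of the steps have an end outside $K$. Discard a countable initial segment containing them.

The non-empty complete space $K$ is covered by countably many closed sets, each contained in $W$ or disjoint from $W$. By the Baire category theorem there is a vertex $u$ such that the set $K_u$ of plays in $K$ through $u$ is non-empty, and is contained in $W$ or disjoint from $W$. Since $u$ is recurrent, uncountably many remaining steps have an end in $K_u$. If $K_u\subseteq W$, these steps enter $u$ and no remaining step leaves $u$. If $K_u\cap W=\emptyset$, they leave $u$ and no remaining step enters $u$. Both cases contradict Lemma~\ref{lem:alternate}.
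\end{proof}

For finitely many players, the following corollary is the transfinite convergence theorem of \cite[Section 6.4]{LP}.

\begin{corollary}\label{cor:delta}
Let all players have $\Delta^0_2$ winning sets in a game on a countable tree. Then every ordinal sequence of lazy improvement is countable. If the tree is finitely branching, every such sequence that cannot be extended ends at a Nash equilibrium.
\end{corollary}

\begin{proof}
Only countably many players own a vertex, so Theorem~\ref{thm:delta} gives the first claim. Under finite branching the profiles form a compact space in the product topology. For a sequence of limit length, the closures of its tails then have a common point, which extends the sequence. So a sequence that cannot be extended has a last profile, and Observation~\ref{obs:ne} applies.
\end{proof}

\section{A counterexample}\label{sec:counter}

On grounds of computability, \cite[Section 6.4]{LP} suggests that $\Delta^0_2$ is the natural limit for results like Corollary~\ref{cor:delta}. Proposition~\ref{prop:sharp} below confirms this.

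\begin{proposition}\label{prop:sharp}
There is a two-player game on the infinite binary tree, with complementary winning sets in $\Pi^0_2$ and $\Sigma^0_2$, that has an ordinal sequence of lazy improvement in which both players move uncountably often.
\end{proposition}

\begin{proof}
Let $a$ own the vertices of even depth and $b$ the others. Player $a$ wins if she plays $1$ infinitely often, and otherwise $b$ wins. Let $s_0$ choose $0$ everywhere, let $s$ arise from $s_0$ by finitely many lazy conversions, and fix $N$. Call a vertex \emph{deep} if its depth is at least $N$, and \emph{shallow} otherwise.

First, in any such $s$ either player can make herself the winner by a lazy conversion at deep vertices only. Player $a$ plays $1$ from depth $N$ on. As for $b$, all vertices where $s$ chooses $1$ lie on finitely many plays, and he can bring about infinitely many plays by deep changes. He picks one that is not among the former, and along it $a$ eventually always plays $0$.

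Second, call a change at a single reached vertex a \emph{switch}. On the shallow vertices a lazy conversion is a finite sequence of switches, performed from the root downwards, and every switch can be undone by a switch. So finitely many shallow switches restore all shallow choices of $s$ to $0$. Each can be realised by a lazy improvement. If the owner of the vertex is currently winning, her opponent first improves by deep changes. Then she performs the switch together with deep changes that make her win.

For $N=1,2,\dots$ in turn, let the current loser improve by deep changes, and then restore the shallow choices as above. This yields an infinite lazy improvement sequence $(s_n)_{n\in\mathbb N}$, in which the players alternate and which has $s_0$ as an accumulation point. Setting $s_{\lambda+n}:=s_n$ for all countable limit ordinals $\lambda$ gives the required sequence.
\end{proof}

\end{document}
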